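\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\HH}{\mathcal H(\w^*)}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\sn}{\mathfrak s}
\newcommand{\dn}{\mathfrak d}
\newcommand{\cn}{\mathfrak c}
\newcommand{\cat}{{}^\frown}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\pfa}{\ensuremath{\mathsf{PFA}}}
\newcommand{\ma}{\ensuremath{\mathsf{MA}_{\aleph_1}}}

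\begin{document}

\title{Telling the shift map from its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be the shift map on $\w^*$. Brian proved that no Borel subset of $\HH$ separates the isomorphism classes of $\s$ and $\s^{-1}$, and later that \ch{} makes these classes equal. We extend the first theorem, in \zfc, to all sets built by arbitrary Boolean operations from countably many sets that are open in the finer topology generated by intersections of fewer than $\sn$ open sets. Under \pfa{} one may use $\aleph_1$ such sets. Neither ``countably many'' nor ``fewer than $\sn$'' can be relaxed in \zfc{} (the former assuming a measurable cardinal is consistent).

For any two trivial maps, we show that a Borel set separates their isomorphism classes only if an open set does. We also show that $\s$ and $\s^{-1}$ are not isomorphic under \ma, nor in the Cohen and random models.
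\end{abstract}

\maketitle

\section{Introduction}

The successor function on $\w$ induces a self-homeomorphism $\s$ of the remainder $\w^*=\beta\w\setminus\w$, called the \emph{shift map}. We write $\HH$ for the group of self-homeomorphisms of $\w^*$, with the compact-open topology. Conjugate members of this group are called \emph{isomorphic}, and $\Iso(h)$ is the conjugacy class of $h$. A member of $\HH$ is \emph{trivial} if it is induced by a bijection between cofinite subsets of $\w$. A set \emph{separates} two classes if it contains one and is disjoint from the other.

Van Douwen \cite{vD} showed that no trivial map conjugates $\s$ to $\s^{-1}$. Hence $\Iso(\s)\neq\Iso(\s^{-1})$ whenever all members of $\HH$ are trivial, as they are in a model of Shelah \cite{Sh} and under \pfa{} \cite{SS1}. Brian \cite{B1} proved two results showing that the classes are nevertheless hard to tell apart. His main theorem is that no Borel set separates them. The other result, \cite[Theorem 3.8]{B1}, is that an intersection of fewer than $\sn$ open sets meets both classes or neither; here $\sn$ is the splitting number. He later proved that \ch{} implies $\Iso(\s)=\Iso(\s^{-1})$ \cite{B2}, and Brian and Farah \cite{BF} went on to characterize conjugacy of trivial maps under \ch. These later results leave open how complicated a separating set must be when the classes differ. That is the subject of this paper.

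Call $U\sub\HH$ \emph{$\kappa$-open} if for each $h\in U$ there is a family of fewer than $\kappa$ clopen subsets of $\w^*$ such that every map agreeing with $h$ on this family lies in $U$. Every union of intersections of fewer than $\sn$ open sets is $\sn$-open. A family $\U$ \emph{distinguishes} two classes if, whenever $f$ is in the first and $g$ is in the second, some member of $\U$ contains exactly one of $f$ and $g$. If $\U$ does not distinguish the classes, then they are not separated by any set built from $\U$ by complements and arbitrary unions and intersections.

\begin{maintheorem}\
\begin{enumerate}
\item No countable family of $\sn$-open sets distinguishes $\Iso(\s)$ from $\Iso(\s^{-1})$.
\item Assuming \pfa, no family of $\aleph_1$ many $\sn$-open sets does so.
\item If every member of $\HH$ is trivial, then the two classes are distinguished by $\sn$ clopen sets, separated by a single $\sn^+$-open set, and separated by a union of $\dn$ closed sets.
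\end{enumerate}
\end{maintheorem}

Part (1) covers all Borel sets, and more generally the least $\s$-algebra that contains the $\sn$-open sets and is closed under the Souslin operation. Its local form, Theorem~\ref{thm:local}, contains both of the results of \cite{B1} quoted above. It also implies that no Borel map into a metrizable space tells the classes apart.

Part (3) shows that the cardinals in (1) and (2) are optimal. Call a set \emph{$\kappa$-Borel} if it is generated from open sets by complements and unions of size at most $\kappa$. One might hope that no $\kappa$-Borel set with $\kappa<\cn$ can separate the classes. Under \pfa{} we have $\sn=\dn=\cn=\aleph_2$, so this is true, and an $\aleph_2$-Borel set does separate them. But it is not provable in \zfc. Starting from a measurable cardinal, Farah and Shelah \cite{FS} produced a model in which every member of $\HH$ is trivial and $\dn=\aleph_1<\cn$. In that model a union of $\aleph_1$ closed sets separates the classes.

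We prove two further results. First, Brian's Borel theorem extends to every pair of trivial maps for which it could hold: their classes are separated by a Borel set only if they are separated by an open set (Theorem~\ref{thm:dichotomy}). Second, $\Iso(\s)\neq\Iso(\s^{-1})$ under \ma, and in every model of $\neg\ch$ obtained by adding uncountably many Cohen or random reals (Corollary~\ref{cor:different}). Nontrivial maps, even nowhere trivial ones, are consistent with \ma{} \cite{V,SS3}, and nontrivial maps exist in Cohen models \cite{SS2,BD}. So the theorem of \cite{B2} does not follow from the existence of nontrivial maps.

Two natural statements remain undecided. We do not know whether, in \zfc, fewer than $\sn$ open sets always fail to distinguish the classes; we obtain this when $\sn=\aleph_1$ and under \pfa. Nor do we know whether $\Iso(\s)=\Iso(\s^{-1})$ implies \ch.

Section~\ref{sec:space} fixes notation and gives two ways to recover the index of a trivial map from its action on clopen sets. Section~\ref{sec:blocks} introduces a partial order of rearrangements of the shift, and Section~\ref{sec:main} uses it to prove the main theorem. The two further results occupy Sections \ref{sec:other} and~\ref{sec:notCH}.

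\section{The space $\HH$ and its trivial members}\label{sec:space}

For $A\sub\w$, let $A^*$ be the corresponding clopen subset of $\w^*$. For $h\in\HH$ and a family $\F$ of clopen sets, put
$$N(h,\F)=\{g\in\HH : g[a]=h[a]\text{ for all }a\in\F\}.$$
The sets $N(h,\F)$ with $\F$ finite form a local basis at $h$, and $\HH$ is a topological group; see \cite[Section 2]{B1}. In particular, a set is clopen if membership of $h$ in it depends only on $h[a]$ for one fixed clopen $a$.

\begin{lemma}\label{lem:preimage}
If $\Psi\colon\HH\to\HH$ is continuous and $U$ is $\sn$-open, then $\Psi^{-1}[U]$ is $\sn$-open.
\end{lemma}

\begin{proof}
Suppose $N(\Psi(h),\F)\sub U$ with $|\F|<\sn$. The preimage of this set is an intersection of $|\F|$ neighborhoods of $h$. It therefore contains $N(h,\F')$ for some $\F'$ of size at most $|\F|+\aleph_0<\sn$.
\end{proof}

An \emph{almost permutation} is a bijection $f$ between cofinite subsets of $\w$. It induces the trivial map $f^*$ given by $f^*[A^*]=(f[A])^*$. Its \emph{index} is
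$$\ind f=|\w\setminus\dom f|-|\w\setminus\ran f|.$$
The index depends only on $f^*$ and is a homomorphism from the group of trivial maps to $\mathbb Z$ \cite{vD}. The shift has index $-1$, and its inverse has index $1$.

\begin{lemma}\label{lem:split}
Let $\mathcal S$ be a splitting family. Two trivial maps that agree on $\{A^*:A\in\mathcal S\}$ have the same index.
\end{lemma}

\begin{proof}
It suffices to show that if $\ind f\neq0$, then $f^*$ moves $A^*$ for some $A\in\mathcal S$. Passing to $f^{-1}$ if necessary, assume $\ind f<0$. The forward orbits of the points outside $\ran f$ are pairwise disjoint, and each finite one ends outside $\dom f$. So one of them is an infinite sequence $n_0,n_1,\dots$ of distinct integers. Let $A\in\mathcal S$ split $\{n_i:i\in\w\}$. Then $n_i\in A$ and $n_{i+1}\notin A$ for infinitely many $i$, so $f[A]\setminus A$ is infinite.
\end{proof}

The index can also be read from the image of a single set, provided that set is coarse enough for the map. Given an increasing sequence $c=\langle c_i:i\in\w\rangle$ of integers, let
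$$A_c=\bigcup_{k\in\w}[c_{4k+1},c_{4k+3})\qquad\text{and}\qquad W_k=[c_{4k},c_{4k+2}).$$
For $j\in\mathbb Z$, let $E(c,j)$ be the set of all $h$ such that, writing $h[A_c^*]=B^*$, we have $|B\cap W_k|=|A_c\cap W_k|+j$ for all but finitely many $k$. This does not depend on the choice of $B$. The sets $E(c,j)$ are clopen, and for fixed $c$ they are pairwise disjoint.

\begin{lemma}\label{lem:flow}
Let $f$ be an almost permutation. Suppose that for all large $i$, both $f$ and $f^{-1}$ map $[0,c_i)$ into $[0,c_{i+1})$, where defined. Then $f^*\in E(c,\ind f)$.
\end{lemma}

\begin{proof}
Let $k$ be large. We claim that
$$f[A_c]\cap W_k=\{f(n) : n\geq c_{4k+1}\text{ and }f(n)<c_{4k+2}\}.$$
If $n\in A_c$ and $f(n)\in W_k$, then $n\geq c_{4k-1}$ by hypothesis, so $n\geq c_{4k+1}$ by the definition of $A_c$. Conversely, if $n\geq c_{4k+1}$ and $f(n)<c_{4k+2}$, then the hypothesis on $f^{-1}$ gives $n<c_{4k+3}$ and $f(n)\geq c_{4k}$.

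There are $c_{4k+2}-|\w\setminus\ran f|$ integers $n$ with $f(n)<c_{4k+2}$. They include all $c_{4k+1}-|\w\setminus\dom f|$ members of $\dom f$ below $c_{4k+1}$. Hence $f[A_c]\cap W_k$ has size $c_{4k+2}-c_{4k+1}+\ind f=|A_c\cap W_k|+\ind f$.
\end{proof}

\section{Cutting and regluing the shift map}\label{sec:blocks}

In \cite[Theorem 3.8]{B1}, Brian reverses the shift by cutting it at the points of an unsplit set. Our aim is to make that operation repeatable. The resulting partial order is a relative of the partition orderings of Carlson and Simpson \cite{CS}.

A \emph{block} is a sequence that lists a nonempty finite interval of $\w$, without repetition and in any order. A \emph{block sequence} is a sequence $T=\langle t_k:k\in\w\rangle$ of blocks whose intervals partition $\w$ from left to right. The left endpoints of these intervals are the \emph{cut points} of $T$. Write $S\leq T$ if each block of $S$ is a concatenation, in some order, of blocks of $T$. Write $S\leq^*T$ if this holds for all but finitely many blocks of $S$. Both relations are transitive. If $S\leq^*T$, then every large cut point of $S$ is a cut point of $T$.

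\begin{lemma}\label{lem:closed}
If $T_{n+1}\leq^*T_n$ for all $n$, then there is an $S$ with $S\leq^*T_n$ for all $n$.
\end{lemma}

\begin{proof}
Choose $0=m_0<m_1<\cdots$ so that $m_n$ is a cut point of $T_n$ and, for each $j<n$, every block of $T_n$ beyond $m_n$ is a concatenation of blocks of $T_j$. Then $m_{n+1}$ is also a cut point of $T_n$. Let $S$ consist of the blocks of $T_n$ lying in $[m_n,m_{n+1})$, for all $n$.
\end{proof}

A block sequence $T$ gives two almost permutations $f_T^+$ and $f_T^-$. Both send each entry of a block, other than the last, to the next entry of that block. In addition:
\begin{itemize}
\item $f_T^+$ sends the last entry of $t_k$ to the first entry of $t_{k+1}$;
\item $f_T^-$ sends the last entry of $t_{k+1}$ to the first entry of $t_k$.
\end{itemize}
Let $\s_T^\pm=(f_T^\pm)^*$. The map $f_T^+$ is the successor function of the enumeration $t_0\cat t_1\cat\cdots$ of $\w$. The map $f_T^-$ is the predecessor function of the enumeration obtained by first reversing each block. Therefore
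$$\s_T^+\in\Iso(\s)\qquad\text{and}\qquad\s_T^-\in\Iso(\s^{-1}).$$
If all blocks of $T$ have length one, these two maps are $\s$ and $\s^{-1}$. Define
$$C(T)=\{\s_S^+ : S\leq^*T\}\cup\{\s_S^- : S\leq^*T\}.$$
Note that $S\leq^*T$ implies $C(S)\sub C(T)$.

\begin{lemma}\label{lem:cut}
Let $S$ be a block sequence, let $\varepsilon\in\{+,-\}$, and let $\F$ be a family of fewer than $\sn$ clopen sets. There is an $R\leq S$ with $C(R)\sub N(\s_S^\varepsilon,\F)$.
\end{lemma}

\begin{proof}
Write $S=\langle s_k:k\in\w\rangle$, and let $\ell_k$ be the last entry of $s_k$. As $|\F|<\sn$, there are $0=k_0<k_1<\cdots$ such that $D=\{\ell_{k_j}:j\in\w\}$ is almost contained in $A$ or in $\w\setminus A$ whenever $A^*\in\F$. Define $R=\langle r_j:j\in\w\rangle$ as follows.
\begin{itemize}
\item If $\varepsilon=+$, let $r_0=s_0$ and $r_{j+1}=s_{k_j+1}\cat s_{k_j+2}\cat\cdots\cat s_{k_{j+1}}$.
\item If $\varepsilon=-$, let $r_j=s_{k_{j+1}-1}\cat s_{k_{j+1}-2}\cat\cdots\cat s_{k_j}$.
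\end{itemize}
In both cases $R\leq S$, and $D$ is the set of last entries of the blocks of $R$. Moreover, $f=f_S^\varepsilon$ sends each $n\notin D$ to the next entry of its block in $R$.

Let $Q\leq^*R$, and let $g$ be $f_Q^+$ or $f_Q^-$. All but finitely many blocks of $R$ occur as segments of blocks of $Q$. So $g(n)=f(n)$ for all but finitely many $n\notin D$, and $g^*$ agrees with $f^*$ on $B^*$ whenever $B\cap D$ is finite. If $A^*\in\F$, then either $A$ or its complement is such a set $B$. In both cases $g^*[A^*]=f^*[A^*]$.
\end{proof}

Say that $T$ \emph{decides} $U\sub\HH$ if $C(T)\sub U$ or $C(T)\cap U=\emptyset$. In that case so does every $S\leq^*T$.

\begin{corollary}\label{cor:decide}
For every $\sn$-open set $U$ and every $T$, some $R\leq^*T$ decides $U$.
\end{corollary}

\begin{proof}
If $C(T)$ misses $U$, take $R=T$. Otherwise $\s_S^\varepsilon\in U$ for some $S\leq^*T$ and some $\varepsilon$, and Lemma~\ref{lem:cut} gives $R\leq S$ with $C(R)\sub U$.
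\end{proof}

To decide $\aleph_1$ sets at once we use a forcing of Mathias type. Let $\PP$ be the set of pairs $(l,T)$, where $l\in\w$ and $T$ is a block sequence. Put $(l',T')\leq(l,T)$ if $l'\geq l$, $T'\leq T$, and $T'$ has the same first $l$ blocks as $T$.

\begin{lemma}\label{lem:proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\theta)$, let $(l,T)\in M$, and list the dense open subsets of $\PP$ in $M$ as $E_0,E_1,\dots$. We use $\leq$ also for tails of block sequences that start at the same cut point.

We define $T_k\in M$ for $k\geq l$, starting with $T_l=T$. Given $T_k$, let $[0,m_k)$ be the interval covered by its first $k$ blocks, and let $X$ be the tail of $T_k$ from $m_k$ on. There are finitely many triples $(i,u,j)$ such that $j\leq k$, $u$ is a finite block sequence covering $[0,m_k)$, and $u$ has at least $i$ blocks. Consider them in turn. Whenever there is an $X'\leq X$ with $(i,u\cat X')\in E_j$, replace $X$ by such an $X'$ in $M$. Let $T_{k+1}$ consist of the first $k$ blocks of $T_k$ followed by the final $X$.

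Let $T_\infty$ be the block sequence whose first $k$ blocks are those of $T_k$, for each $k\geq l$. Then $T_\infty\leq T_k$ for all $k$, and $(l,T_\infty)\leq(l,T)$.

Suppose $(i,S)\leq(l,T_\infty)$ and $(i,S)\in E_j$. Every large cut point of $S$ is one of the $m_k$. So we may choose $k\geq j,l$ such that $m_k$ is a cut point of $S$ with at least $i$ blocks of $S$ below it. Write $S=u\cat Y$, where $u$ covers $[0,m_k)$. Then $Y$ is below every value taken by $X$ at stage $k$. Thus when $(i,u,j)$ was considered, $Y$ witnessed that a replacement was possible, and we chose $X'\in M$ with $(i,u\cat X')\in E_j$. Since $Y\leq X'$, the condition $(i,S)$ extends this member of $E_j\cap M$. Hence $(l,T_\infty)$ is $M$-generic.
\end{proof}

\section{A proof of the main theorem}\label{sec:main}

Parts (1) and (2) of the main theorem are the case $V=\HH$ of the next result.

\begin{theorem}\label{thm:local}
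Let $V$ be an $\sn$-open set meeting $\Iso(\s)\cup\Iso(\s^{-1})$, and let $\U$ be a family of $\sn$-open sets. Suppose that $\U$ is countable, or that \pfa{} holds and $|\U|\leq\aleph_1$. Then there are $f\in V\cap\Iso(\s)$ and $g\in V\cap\Iso(\s^{-1})$ that belong to exactly the same members of $\U$. If $V=\HH$, then $f$ and $g$ can be chosen trivial.
\end{theorem}

\begin{proof}
Conjugation preserves both classes and, by Lemma~\ref{lem:preimage}, preserves $\sn$-open sets. So we may assume that $V$ contains $\s$ or $\s^{-1}$; no conjugation is needed if $V=\HH$. By Lemma~\ref{lem:cut} there is a $T_0$ with $C(T_0)\sub V$. It suffices to find $S\leq^*T_0$ deciding every member of $\U$, since we may then take $f=\s_S^+$ and $g=\s_S^-$.

If $\U=\{U_n:n\in\w\}$, use Corollary~\ref{cor:decide} to choose $T_{n+1}\leq^*T_n$ deciding $U_n$, and then apply Lemma~\ref{lem:closed}.

Now assume \pfa. For $U\in\U$, the set $D_U=\{(l,T):T\text{ decides }U\}$ is dense in $\PP$. Indeed, given $(l,T)$, take $R\leq^*T$ deciding $U$ and a large cut point $m$ of $R$. Let $T'$ consist of the blocks of $T$ below $m$ followed by the blocks of $R$ from $m$ on. Then $(l,T')\leq(l,T)$ and $T'\leq^*R$, so $(l,T')\in D_U$.

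By Lemma~\ref{lem:proper}, some filter $G$ contains $(0,T_0)$ and meets every $D_U$ and every set $\{(l,T):l\geq k\}$. Let $S$ be the block sequence that has the same first $l$ blocks as $T$ for each $(l,T)\in G$. Since $G$ is directed, $S\leq T$ for each $(l,T)\in G$. So $S$ is as required.
\end{proof}

\begin{proof}[Proof of part (3) of the main theorem]
Assume that all members of $\HH$ are trivial. Then each member of $\Iso(\s)$ has index $-1$, and each member of $\Iso(\s^{-1})$ has index $1$.

Let $\mathcal S$ be a splitting family of size $\sn$, and let $\F=\{A^*:A\in\mathcal S\}$. By Lemma~\ref{lem:split}, no member of $\Iso(\s)$ agrees on $\F$ with a member of $\Iso(\s^{-1})$. So the $\sn^+$-open set $\bigcup_{h\in\Iso(\s)}N(h,\F)$ separates the classes. Next, for each clopen $b\sub\w^*$ fix $\lambda(b)\sub\w$ with $\lambda(b)^*=b$. The clopen sets $\{h:n\in\lambda(h[a])\}$, for $a\in\F$ and $n\in\w$, distinguish the classes.

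Finally, let $\mathcal D\sub\w^\w$ be a dominating family of size $\dn$ whose members satisfy $d(n)>n$ for all $n$. For $d\in\mathcal D$, define $c^d$ by $c^d_0=0$ and $c^d_{i+1}=d(c^d_i)$. Consider the closed set
$$F_d=\bigcap\{E(c^e,-1) : e\in\mathcal D\text{ and }e\geq^*d\},$$
where $\geq^*$ here denotes eventual domination. Given an almost permutation $f$, let $b_f(m)$ be larger than every value of $f$ or $f^{-1}$ on $[0,m)$. By Lemma~\ref{lem:flow}, $f^*\in E(c^e,\ind f)$ whenever $e\geq^*b_f$.

If $\ind f=-1$, it follows that $f^*\in F_d$ for any $d\geq^*b_f$. If $\ind f=1$ and $d\in\mathcal D$, choose $e\in\mathcal D$ dominating both $d$ and $b_f$. Then $f^*\in E(c^e,1)$, so $f^*\notin F_d$. Hence $\bigcup_{d\in\mathcal D}F_d$ separates the classes.
\end{proof}

\begin{corollary}\label{cor:metric}
Let $Y$ be a metrizable space, and let $\Phi\colon\HH\to Y$ be measurable with respect to the $\s$-algebra generated by the $\sn$-open sets. Then $\Phi(f)=\Phi(g)$ for some $f\in\Iso(\s)$ and $g\in\Iso(\s^{-1})$.
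\end{corollary}

\begin{proof}
Let $Z$ be the image under $\Phi$ of the set of trivial maps, so that $|Z|\leq\cn$. Being metrizable, $Z$ has a base $\bigcup_n\mathcal B_n$ in which each $\mathcal B_n$ is pairwise disjoint. Label the members of $\mathcal B_n$ by distinct points of $2^\w$. Consider the sets $\bigcup\mathcal B_n$ and, for all $n$ and $k$, the union of those members of $\mathcal B_n$ whose label has $k$th digit $1$. Given two distinct points of $Z$, one of these countably many sets contains exactly one of them.

Extend these sets to open subsets of $Y$. Their preimages are built from countably many $\sn$-open sets, so Theorem~\ref{thm:local} gives trivial maps $f\in\Iso(\s)$ and $g\in\Iso(\s^{-1})$ lying in the same preimages. Then $\Phi(f)=\Phi(g)$.
\end{proof}

\section{The isomorphism classes of other trivial maps}\label{sec:other}

We write $\oplus$ for the disjoint sum of two maps, identifying the sum of two copies of $\w^*$ with $\w^*$. The reduction in the first result is the one used by Brian in \cite[Section 3]{B0}.

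\begin{corollary}
Parts $(1)$ and $(2)$ of the main theorem hold with any trivial map $h$ in place of $\s$.
\end{corollary}

\begin{proof}
Replacing $h$ by $h^{-1}$ if necessary, assume that $h$ has index $-k\leq0$. Then $h$ is induced by an injection $\w\to\w$ that misses $k$ points. This injection is the union of $k$ one-sided orbits and a permutation $p$ of the remaining set. Every permutation is conjugate to its inverse, so we are done if $k=0$.

If $k>0$, then $h$ is isomorphic to $p^*\oplus\s^k$ and $h^{-1}$ to $p^*\oplus\s^{-k}$, where $p^*$ is omitted if $p$ is finite. The continuous map $\theta\mapsto p^*\oplus\theta^k$ sends $\Iso(\s)$ into $\Iso(h)$ and $\Iso(\s^{-1})$ into $\Iso(h^{-1})$. Now apply Lemma~\ref{lem:preimage} and the main theorem.
\end{proof}

For arbitrary pairs of trivial maps we use the following theorem of Brian and Farah \cite{BF}: \emph{if $f$ is induced by an almost permutation with only finitely many infinite orbits, then the Boolean algebra of clopen subsets of $\w^*$, expanded by the action of $f$, is $\aleph_1$-saturated.}

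\begin{lemma}\label{lem:extend}
Let $f$ be trivial, and let $\theta$ be an automorphism of a countable algebra $\B$ of clopen subsets of $\w^*$. If every finite restriction of $\theta$ is induced by a member of $\Iso(f)$, then so is $\theta$.
\end{lemma}

\begin{proof}
We first find an embedding $e$ of $\B$ into the clopen algebra such that $e(\theta a)=f[e(a)]$ for all $a\in\B$. The requirements on the values $e(a)$ form a countable set of equations and inequations, which is finitely satisfiable by hypothesis. If the almost permutation inducing $f$ has only finitely many infinite orbits, saturation provides $e$.

Otherwise it has infinitely many two-sided infinite orbits. Then $f$ is isomorphic to $f_0\oplus t^*$, where $t(i,j)=(i,j+1)$ on $\w\times\mathbb Z$, and $f_0$ is either absent or induced by a map with finitely many infinite orbits. Intersecting with the domain of $f_0$ shows that the equations alone are finitely satisfiable for $f_0$. So saturation provides a homomorphism $e_0$ with $e_0(\theta a)=f_0[e_0(a)]$. Choose points $u_i\in\w^*$ such that each nonempty $a\in\B$ contains $u_i$ for infinitely many $i$. Then
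$$e_1(a)=\{(i,j):u_i\in\theta^{-j}a\}^*$$
defines an embedding with $e_1(\theta a)=t^*[e_1(a)]$. Take $e(a)=e_0(a)\cup e_1(a)$.

Next, $e$ is induced by a permutation $p$ of $\w$. To see this, write $\B$ as an increasing union of finite algebras $\B_n$. Represent the atoms of $\B_n$ and their images under $e$ by partitions $P_n$ and $Q_n$ of $\w$, with $P_{n+1}$ refining $P_n$ and $Q_{n+1}$ refining $Q_n$. Build $p$ by back and forth: at stage $n$, put $n$ into its domain and range, pairing only points from corresponding pieces of $P_n$ and $Q_n$. Then $p^*[a]=e(a)$ for all $a\in\B$, so $(p^*)^{-1}\circ f\circ p^*$ induces $\theta$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $f$ and $g$ be trivial. If $\Iso(f)$ and $\Iso(g)$ have different closures, then an open set separates them. If they have the same closure, then no countable family of $\aleph_1$-open sets distinguishes them, and so no Borel set separates them.
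\end{theorem}

\begin{proof}
The closure of a conjugacy class is invariant under conjugation. So if the closures differ, one class is disjoint from the closure of the other. This proves the first assertion.

Suppose the closures are equal. Let $K=\Iso(f)\cup\Iso(g)$, and let $U_0,U_1,\dots$ be $\aleph_1$-open. We choose $h_n\in K$ and countable $h_n$-invariant algebras $\B_n$ of clopen sets, starting with $h_0=f$ and $\B_0=\{\emptyset,\w^*\}$. If $K\cap N(h_n,\B_n)$ misses $U_n$, change nothing. Otherwise pick $h_{n+1}\in K\cap N(h_n,\B_n)\cap U_n$ and a countable $h_{n+1}$-invariant algebra $\B_{n+1}\supseteq\B_n$ with $N(h_{n+1},\B_{n+1})\sub U_n$. In both cases $K\cap N(h_{n+1},\B_{n+1})$ is contained in $U_n$ or disjoint from it.

The actions of the $h_n$ on the $\B_n$ combine to give an automorphism $\theta$ of $\bigcup_n\B_n$. Each finite restriction of $\theta$ is induced by a member of $K$. Since both classes are dense in $K$, it is induced by a member of each class. By Lemma~\ref{lem:extend}, some $f'\in\Iso(f)$ and $g'\in\Iso(g)$ induce $\theta$. These two maps lie in the same sets $U_n$.
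\end{proof}

\section{The shift map and its inverse when \ch{} fails}\label{sec:notCH}

We end with a conjugacy invariant that can tell $\s$ from $\s^{-1}$ even in the presence of nontrivial maps. It rests on the fact that a node of a tree determines its predecessor but not its successor.

For $h\in\HH$ and clopen sets $a,z,z'$, say that $z'$ is an \emph{$h$-transport of $z$ along $a$} if there is a clopen $w$ with
$$h[(a\cap z)\cup(w\setminus a)]=w\qquad\text{and}\qquad w\cap a=z'\cap a.$$
A family $\A$ of pairwise disjoint nonempty clopen sets is \emph{$h$-coherent} if for each clopen $z$ there is a single $z'$ that is an $h$-transport of $z$ along every $a\in\A$. An isomorphism from $h$ to $g$ sends $h$-coherent families to $g$-coherent families.

\begin{lemma}\label{lem:transport}
Let $A,Z,Z'\sub\w$, with $A$ infinite. Then $(Z')^*$ is a $\s$-transport of $Z^*$ along $A^*$ if and only if, for all large $n\in A$, we have $n\in Z'$ exactly when the previous element of $A$ is in $Z$. The same holds for $\s^{-1}$, with the next element of $A$ in place of the previous one.
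\end{lemma}

\begin{proof}
For $h=\s$ and $w=W^*$, the first equation says that for all large $n$,
$$n+1\in W\iff n\in A\cap Z\ \text{ or }\ n\in W\setminus A.$$
Equivalently, a large integer is in $W$ exactly when the greatest element of $A$ below it is in $Z$. For $h=\s^{-1}$, replace $n+1$ by $n-1$. Then a large integer is in $W$ exactly when the least element of $A$ above it is in $Z$.
\end{proof}

\begin{lemma}\label{lem:tree}
There is a $\s$-coherent family of size $\cn$.
\end{lemma}

\begin{proof}
Identify $\w$ with $2^{<\w}$, listing shorter sequences first. For $x\in2^\w$, let $A_x$ be the set of initial segments of $x$. These sets are almost disjoint. Given $Z$, let $Z'=\{s\cat i:s\in Z,\ i<2\}$. By Lemma~\ref{lem:transport}, $Z'$ works for every $A_x$.
\end{proof}

For distinct infinite $A,B\sub\w$, the \emph{fork} of $A$ and $B$ is the pair of entries at the first place where their increasing enumerations differ. Say that $Z'$ \emph{predicts $Z$ on $A$ from $m$} if, for all $n\in A$ with $n\geq m$, we have $n\in Z'$ exactly when the next element of $A$ is in $Z$. Looking at the last element before the fork gives the following.
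\begin{itemize}
\item[$(\dagger)$] Suppose $Z'$ predicts $Z$ on both $A$ and $B$ from $m$, and the common initial segment of $A$ and $B$ contains an integer $\geq m$. Then $Z$ contains both members of their fork or neither.
\end{itemize}

Coherence is a weak form of the uniformization property that defines strong $Q$-sequences. Part (a) below is modeled on the known fact that Martin's Axiom excludes such sequences; see \cite{St}.

\begin{theorem}\label{thm:coherent}\
\begin{enumerate}
\item[(a)] If \ma{} holds for $\s$-linked posets, then every $\s^{-1}$-coherent family is countable.
\item[(b)] After adding uncountably many Cohen reals, or uncountably many random reals by the measure algebra, to any model of \zfc, every $\s^{-1}$-coherent family has size at most $\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose $\{A_\alpha^*:\alpha<\w_1\}$ is $\s^{-1}$-coherent, the $A_\alpha$ being almost disjoint. Let $\mathbb Q$ consist of the pairs $(\chi,F)$ such that:
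\begin{itemize}
\item $\chi\colon m\to3$ for some $m\in\w$;
\item $F$ is a finite set of $A_\alpha$'s, pairwise disjoint from $m$ on;
\item the fork of any two members of $F$ lies below $m$ and receives two different colors under $\chi$.
\end{itemize}
Order $\mathbb Q$ by extension in both coordinates.

We show that $\mathbb Q$ is $\s$-linked. Suppose $(\chi,F)$ and $(\chi,F')$ have the same set of traces $A\cap m$. Distinct members of a condition have distinct traces, so we may write $F=\{B_i:i<r\}$ and $F'=\{B_i':i<r\}$ with $B_i\cap m=B_i'\cap m$. For $i\neq j$, the fork of $B_i$ and $B_j'$ equals that of $B_i$ and $B_j$, so it already has two colors. The remaining forks are those of $B_i$ and $B_i'$, when these sets differ, and they lie in $[m,\infty)$. By the disjointness requirement, each integer belongs to at most two of them. A graph of maximum degree two is $3$-colorable, so $\chi$ extends to a coloring of a long initial segment of $\w$ that gives each of these forks two colors. Together with $F\cup F'$, this is a common extension.

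As $\mathbb Q$ is ccc, some condition forces that uncountably many of the conditions $(\emptyset,\{A_\alpha\})$ are in the generic filter. Applying \ma{} below it, we obtain $\chi\colon\w\to3$ and an uncountable $X\sub\w_1$ such that the fork of $A_\alpha$ and $A_\beta$ has two colors for all distinct $\alpha,\beta\in X$.

Let $Z_k=\chi^{-1}(k)$ for $k<3$. By coherence and Lemma~\ref{lem:transport}, there are sets $Z_k'$ such that for each $\alpha$, there is an $m$ from which every $Z_k'$ predicts $Z_k$ on $A_\alpha$. Two members of $X$ have the same $m$ and the same initial segment through the first element $\geq m$. By $(\dagger)$ their fork is monochromatic, a contradiction.

\smallskip
(b) Let $V[G]$ be obtained by adding reals $Z_\beta$, for $\beta<\kappa$, and suppose that $\{A_\alpha^*:\alpha<\w_2\}$ is $\s^{-1}$-coherent in $V[G]$. Fix names for the $A_\alpha$, each depending on countably many coordinates. For some $\beta<\w_1$, the set $X$ of those $\alpha$ whose name does not depend on coordinate $\beta$ is uncountable. Let $W$ be the extension by all the coordinates other than $\beta$. Then $\langle A_\alpha:\alpha\in X\rangle\in W$, and $V[G]=W[Z]$, where $Z=Z_\beta$ is Cohen or random over $W$.

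Work in $W$. There are a name $\dot Z'$ and a condition $p$ forcing that, for each $\alpha\in X$, $\dot Z'$ predicts $\dot Z$ on $A_\alpha$ from some point. Choose $p_\alpha\leq p$ deciding such a point. Shrinking $X$, assume that it is the same integer $m$ for all $\alpha\in X$.

There are distinct $\alpha_0,\alpha_1,\ldots\in X$ such that $A_{\alpha_k}\to A_{\alpha_0}$ in $2^\w$ and the $p_{\alpha_k}$ have a common lower bound $q$. For Cohen forcing this holds because uncountably many $p_\alpha$ are equal. For random forcing, the pairs $(p_\alpha,A_\alpha)$ form an uncountable subset of a separable metric space. Take a non-isolated point $(p_{\alpha_0},A_{\alpha_0})$ of this subset, and approach it so quickly that $\mu(p_{\alpha_k}\triangle p_{\alpha_0})<2^{-k-1}\mu(p_{\alpha_0})$ for $k\geq1$.

The forks of $A_{\alpha_0}$ and $A_{\alpha_k}$ tend to infinity. Passing to a subsequence, we may assume that they are pairwise disjoint and that $(\dagger)$ applies to each. Then $q$ forces that $\dot Z$ splits none of these pairs. But the subsets of $\w$ that split none of them form a closed, nowhere dense, null set coded in $W$. This is a contradiction.
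\end{proof}

\begin{corollary}\label{cor:different}
The maps $\s$ and $\s^{-1}$ are not isomorphic under \ma, nor in any model of $\neg\ch$ obtained by adding uncountably many Cohen or random reals. In these cases $\Iso(\s)$ is not in the $\s$-algebra generated by the $\sn$-open sets. Under \ma, a $\cn$-Borel set separates $\Iso(\s)$ and $\Iso(\s^{-1})$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:tree} and Theorem~\ref{thm:coherent}. The second then follows from the main theorem, since $\Iso(\s)$ itself separates the classes.

Under \ma, the set of maps having a coherent family of size $\aleph_1$ separates the classes. This set is
$$\bigcup_{\A}\ \bigcap_z\ \bigcup_{z'}\ \bigcap_{a\in\A}\{h : z'\text{ is an $h$-transport of $z$ along }a\},$$
where $\A$ ranges over the families of $\aleph_1$ pairwise disjoint nonempty clopen sets. The innermost sets are open, and \ma{} implies that there are only $\cn^{\aleph_1}=\cn$ such families.
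\end{proof}

\end{document}
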